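\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{assnot}[equation]{Assumption-Notation}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\sh}{\mathcal}
\newcommand{\OO}{\mathcal O}
\newcommand{\dra}{\dashrightarrow}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\Spec}{Spec}

\title{Birationally commutative projective surfaces of arbitrary growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a noetherian connected graded domain over an algebraically closed field, with graded quotient ring $K[z,z^{-1};\sigma]$ for a field $K$ of transcendence degree 2. Such a ring has Gelfand-Kirillov dimension 3, 4 or 5. We classify all of these rings, up to Veronese subrings, by geometric data, and prove conversely that the data always define noetherian rings. This extends Sierra's classification in dimension 3 over an uncountable field. The principal new case is dimension 4, where $\sigma$ is not induced by an automorphism of any projective surface.
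\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{INTRO}

Artin and Stafford \cite{AS} showed that noncommutative projective curves can be described by commutative geometry. The corresponding problem for surfaces is open in general. In this paper we solve it, up to Veronese subrings, for all noetherian surfaces whose function field is commutative.

Fix an algebraically closed field $\kk$, of any characteristic and cardinality. A \emph{birationally commutative projective surface} is a noetherian graded domain $R=\bigoplus_{n\ge0}R_n$ with $R_0=\kk$ whose graded quotient ring is $K[z,z^{-1};\sigma]$, where $\deg z=1$ and $K$ is a field of transcendence degree 2. We call $\sigma$ \emph{geometric} if it is induced by an automorphism of a projective surface. Rogalski \cite{R} proved that $\GK R\in\{3,5\}$ if $\sigma$ is geometric, and that $\GK R=4$ otherwise.

The basic examples are the twisted homogeneous coordinate rings $B(Y,\sh L,\sigma)$ of Artin and Van den Bergh \cite{AV} and the na\"ive blowups of Keeler, Rogalski and Stafford \cite{KRS}. The first classification theorem involves only these.

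\begin{theorem}[{Rogalski-Stafford \cite[Theorem 1.1]{RS}}]
Let $R$ be a birationally commutative projective surface, generated in degree $1$, with $\sigma$ geometric. In large degree, $R$ is a twisted homogeneous coordinate ring or a na\"ive blowup.
\end{theorem}

Sierra removed the hypothesis on generators in GK-dimension 3. The terms in her theorem are explained below.

\begin{theorem}[{Sierra \cite{S1}}]\label{ithm-S}
Let $\kk$ be uncountable, and let $R$ be a birationally commutative projective surface with $\GK R=3$. Then some Veronese subring of $R$ is
\[ \kk\oplus\bigoplus_{n\ge1}H^0\bigl(Y,\ \sh I_\Omega\,\sh A\,\sh D^{\sigma}\cdots\sh D^{\sigma^{n-1}}\sh C^{\sigma^n}\,\sh L\sh L^\sigma\cdots\sh L^{\sigma^{n-1}}\bigr)\]
for transverse data on a projective surface $Y$ with an automorphism $\sigma$.
\end{theorem}

Sierra conjectured that the same holds in GK-dimension 5. The introduction of \cite{RSi}, where $\kk$ is uncountable, reports that she later obtained this extension. We have not seen that work, do not use it, and claim no priority for that case. In GK-dimension 4, Rogalski and Stafford conjectured that there are no noetherian examples. Rogalski and Sierra \cite{RSi} disproved this with an explicit family. To our knowledge no classification in GK-dimension 4 has been given, even for rings generated in degree 1.

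We show that Sierra's formula describes all birationally commutative projective surfaces, provided that $\sigma$ is allowed to be birational and $\sh D$ is placed on its graph. To say this precisely we need some language.

A \emph{model} is an integral projective surface with function field $K$. We identify a model with its set of local rings, so two models may coincide along a subset. The closure of the graph of $Y\dra Y'$ is written $Y\vee Y'$. A \emph{fractional ideal} is a nonzero coherent subsheaf of the constant sheaf $K$; we expand fractional ideals to higher models without comment. For a model, subset, divisor or fractional ideal, \emph{a single subscript $l$ denotes the transform by $\sigma^l$}. If $Y_1=Y$, so that $\sigma$ comes from an automorphism of $Y$, then $\sh F_l$ is the usual $\sh F^{\sigma^l}$ and $x_l$ is the usual $\sigma^{-l}(x)$.

\begin{defn}\label{def-type}
Let $Y$ be a model. The pair $(Y,\sigma)$ has \emph{type I} if $Y_1=Y$; in this case put $Y^\circ=\emptyset$. It has \emph{type II} if:
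\begin{itemize}
\item $\sigma$ preserves a subfield $\kk(C)$, and has infinite order on the smooth projective curve $C$;
\item an open set $Y^\circ\subseteq Y$ is a $\PP^1$-bundle over the cofinite set of points of $C$ of infinite order;
\item $Y_{-1}\ne Y$, but these models coincide away from a finite union $\Xi$ of fibres of $Y^\circ$, lying over distinct orbits.
\end{itemize}
A fibre of $Y^\circ$ is determined by a point of $C$, so it makes sense on every $Y_l$.
\end{defn}

\begin{defn}
\emph{Surface data} is a tuple $\DD=(Y,\sh L,\sigma,\sh A,\sh D,\sh C,\Omega)$, where $(Y,\sigma)$ has type I or II, $\sh L$ is an invertible fractional ideal on $Y$, $\Omega$ is an effective Cartier divisor on $Y$, and $\sh A$, $\sh D$, $\sh C$ are fractional ideals on $Y$, $Y_{-1}\vee Y$, $Y_{-1}$ respectively, with
\[ \sh I_\Omega\sh A\sh C\subseteq\sh D. \]
In type I we require that $\sh A,\sh D,\sh C$ be ideals, and that the cosupport $\Xi$ of $\sh{ADC}$ be a finite set of points with distinct infinite orbits. In type II we require that they be trivial away from a set $\Xi$ as in Definition~\ref{def-type}.
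\end{defn}

For $i<j$ put $\sh L_{ij}=\sh L_i\cdots\sh L_{j-1}$, and define a sheaf on $Y_i\vee\dots\vee Y_{j-1}$ by
\[ \sh T_{ij}=\sh I_{\Omega_i}\,\sh A_i\,\sh D_{i+1}\cdots\sh D_{j-1}\,\sh C_j\,\sh L_{ij}. \]
Let $T_{ij}\subset K$ be its space of global sections, and let $T_{ii}=\kk$. Then $T_{ij}T_{jl}\subseteq T_{il}$, so we obtain a ring
\[ T(\DD)=\bigoplus_{n\ge0}T_{0n}z^n\subset K[z,z^{-1};\sigma]. \]

Let $P\subset Y_{-1}$ be the finite set where $Y_{-1}\dra Y$ is undefined or one of $\sh C,\sh D$ is not invertible. Let $Q\subset Y$ be the finite set where $Y\dra Y_{-1}$ is undefined or one of $\sh A,\sh D$ is not invertible. An infinite set of points is \emph{critically dense} if it meets every proper closed subset in a finite set.

\begin{defn}
The data $\DD$ is \emph{transverse} if:
\begin{itemize}
\item[(T1)] for $p\in P$ and $q\in Q$, the sets $\{p_l\}_{l\ge1}$ and $\{q_l\}_{l\le0}$ are critically dense in $Y$;
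\item[(T2)] for each valuation of $K/\kk$, its centre on $Y_l$ lies on $\Omega_l$ for only finitely many $l\in\mathbb Z$;
\item[(T3)] in type I, $\sh L$ is $\sigma$-ample; in type II, $\deg\sh L_{0n}|_\Gamma\to\infty$ for each curve $\Gamma\subseteq Y\sm Y^\circ$;
\item[(T4)] the ratios of nonzero elements of $T_{01}$ generate $K$.
\end{itemize}
\end{defn}

In type I, conditions (T1)--(T3) amount to transversality in the sense of Theorem~\ref{ithm-S}; see \cite[Sections 1 and 3]{S2}. Condition (T4) holds whenever $\sh L$ is sufficiently ample. Our main result is the following.

\begin{theorem}\label{ithm-main}
Let $\kk$ be any algebraically closed field.

$(1)$ Every birationally commutative projective surface $R$ has a Veronese subring isomorphic to $T(\DD)$ for some transverse surface data $\DD$. The data has type I if $\GK R\in\{3,5\}$, and type II if $\GK R=4$.

$(2)$ Conversely, if $\DD$ is transverse surface data, then $T(\DD)$ is a birationally commutative projective surface; in particular it is noetherian. It has GK-dimension $4$ exactly when $\DD$ has type II.
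\end{theorem}

In type I, part (2) is due to Sierra \cite{S2}; our proof treats both types together. The theorem identifies the non-geometric maps that carry noetherian rings, and it takes a simple form over the smallest fields.

\begin{corollary}\label{icor-4}
Let $K/\kk$ be finitely generated of transcendence degree $2$, and suppose that no positive power of $\sigma$ is geometric. The following are equivalent.

$(1)$ For some $k\geq1$, $K[z,z^{-1};\sigma^k]$ is the graded quotient ring of a noetherian connected graded domain.

$(2)$ For some $k\geq1$ there is a pair $(Y,\sigma^k)$ of type II such that the indeterminacy points of the maps $\sigma^{nk}$, $n\in\mathbb Z$, form a critically dense subset of $Y$.
\end{corollary}

\begin{corollary}\label{icor-p}
Over $\overline{\mathbb F}_p$, every birationally commutative projective surface has a Veronese subring that is a twisted homogeneous coordinate ring.
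\end{corollary}

The proof starts from a simple observation. By the Hilbert basis theorem, the sheaves generated by $R$ on \emph{any} model $X$ form a noetherian module over $\OO_X\otimes R$. These modules appear in \cite{KRS} as counterexamples to generic flatness. We use them to obtain critical density and finiteness of section rings before any ampleness is known. This replaces the arguments of \cite{S1} that need an uncountable field or a numerically trivial automorphism.

The general plan, that of approximating $R$ on a smooth surface and then correcting the surface, is Sierra's. We credit individual ideas where they are used. Section~\ref{BACK} fixes notation, and Section~\ref{HILB} develops the observation above. Sections~\ref{CODIM}--\ref{STAB} describe the sheaves generated by $R$ on a smooth model, and Section~\ref{FINDY} constructs $\DD$. Section~\ref{RINGS} proves that $T(\DD)$ is noetherian. Sections~\ref{SURJ} and~\ref{FINAL} compare $R$ with $T(\DD)$.

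\section{Notation and background}\label{BACK}

An object is \emph{periodic} if a positive power of $\sigma$ fixes it. Curves are integral. We write $M\approx M'$ if two graded modules agree in large degree.

Let $R$ be a birationally commutative projective surface. So is each Veronese subring $R^{(k)}$, with $\sigma^k$ in place of $\sigma$ \cite[Lemma 4.10]{AS}. We may therefore assume that $z\in R_1$. Write $R_n=V_{0n}z^n$ and $V_{ij}=\sigma^i(V_{0,j-i})$. Then $1\in V_{ij}$ and $V_{ij}V_{jl}\subseteq V_{il}$. A graded right module $M$ has multiplication maps $M_j\otimes V_{jl}\to M_l$. If $R$ is generated in degrees at most $r$, then
\begin{equation}\label{gen}
V_{ij}=\sum_{s=1}^{r}V_{i,j-s}V_{j-s,j}=\sum_{s=1}^{r}V_{i,i+s}V_{i+s,j}\qquad(j-i\ge r).
\end{equation}
The left Ore condition gives, for each finite set $F\subset K$,
\begin{equation}\label{ore}
gF\subseteq V_{h0}\quad\text{for some $h<0$ and some $0\ne g\in V_{h0}$.}
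\end{equation}
Passing to $R^{\rm op}$ replaces $\sigma$ by $\sigma^{-1}$ and $V_{ij}$ by $V_{-j,-i}$. This is what we mean by \emph{symmetry}.

The field $K$ is finitely generated. Indeed, \eqref{ore} gives $V_{1-r,1}\subset\kk(V_{-n,0})$ for $n\gg0$. So $\kk(V_{0,n+1})=\kk(V_{0n})$ for $n\gg0$, by \eqref{gen} and translation, and the union of these fields is $K$. After taking a Veronese subring we may thus assume the following.

\begin{assnot}\label{ass1}
$R$ is a birationally commutative projective surface, $1\in V_{01}$, and $K=\kk(V_{01})$. For a model $X$ we put $\sh R_{ij}(X)=V_{ij}\OO_X$. A \emph{base point} of $V_{ij}$ is a point where this sheaf is not invertible. For $i<j$, the model $Z_{ij}$ is the closure of the image of the rational map defined by $V_{ij}$.
\end{assnot}

Let $\rho(\sigma)=\lim\|(\sigma^n)^*\|^{1/n}$, computed on the N\'eron-Severi group of a smooth model. It equals 1 if $\sigma$ preserves a fibration over a curve.

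\begin{theorem}[{Diller-Favre \cite{DF}; Rogalski \cite[Theorems 1.1, 3.2, 7.1]{R}}]\label{thm-growth}
Let $A\subset K[z;\sigma]$ be a locally finite graded subalgebra such that the ratios of elements of some $A_n$ generate $K$. If $\rho(\sigma)>1$, then $A$ has exponential growth. If $\rho(\sigma)=1$, then either:

$(1)$ $\sigma$ is induced by an automorphism of a smooth model, and $\GK A\in\{3,5\}$; or

$(2)$ $\sigma$ is not geometric, it preserves a fibration with generic fibre $\PP^1$, and $\GK A=4$. \qed
\end{theorem}

Noetherian connected graded algebras have subexponential growth \cite{SZ}, so $\rho(\sigma)=1$ for our ring $R$. We will also use Keeler's criterion \cite[Theorem 1.3]{Ke}: in type I, $\sh L$ is $\sigma$-ample if and only if some $\sh L_{0n}$ is ample and the eigenvalues of $\sigma$ on numerical divisor classes are roots of unity.

Finally, let $(Y,\sigma)$ have type II, and suppose that $Y_{-1}\neq Y$ over $c\in C$. Over $\OO_{C,c}$, the join $Y_{-1}\vee Y\subset\PP^1\times\PP^1$ has an equation $s_0t_1=u^es_1t_0$, with $u$ a uniformizer and $e\geq1$. Its special fibre has two components. One is contracted to a point $p\in Y_{-1}$ and the other to a point $q\in Y$. Every curve dominating $C$ therefore passes through $p$ or $q$. This proves:

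\begin{lemma}\label{lem-hor}
If $\{p_l\}_{l\ge1}$ and $\{q_l\}_{l\le0}$ are dense, then no periodic curve meets $Y^\circ$. \qed
\end{lemma}

\section{Sheaves of $R$-modules}\label{HILB}

Assume Assumption-Notation~\ref{ass1}. An \emph{$R$-sheaf} on a scheme $X$ of finite type is a quasicoherent sheaf $\sh M$ with an $\OO_X$-linear right action of $R$, such that $\sh M(U)$ is finitely generated over $\OO(U)\otimes_\kk R$ for all affine open $U$. On any model, $\bigoplus_{j\geq0}\sh R_{0j}(X)$ is an $R$-sheaf, generated by $1$.

\begin{lemma}\label{lem-hilb}
Let $\sh M$ be an $R$-sheaf on $X$.

$(1)$ For affine $U$, the $\OO(U)\otimes R$-module $\sh M(U)$ is noetherian.

$(2)$ If $X$ is projective over a finitely generated commutative $\kk$-algebra $A$, then each $H^q(X,\sh M)$ is a noetherian $A\otimes R$-module.
\end{lemma}
\begin{proof}
Part (1) is the Hilbert basis theorem. For (2) we follow Serre's argument \cite[Theorem III.5.2]{Ha}. We may take $X=\PP^n_A$. A coherent subsheaf generates $\sh M$ over $R$, so $\sh M$ is a quotient of a finite sum of sheaves $\OO(-d)\otimes_\kk R$. By (1), the kernel is an $R$-sheaf. Since $H^q(\OO(-d)\otimes R)=H^q(\OO(-d))\otimes R$ is noetherian, descending induction on $q$ applies.
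\end{proof}

The second half of the next proof is modelled on the study of point modules in \cite{RS}.

\begin{proposition}\label{prop-base}
Let $X$ be a smooth model and let $S\subsetneq X$ be closed. Taken together, the spaces $V_{0j}$, $j\ge1$, have only finitely many base points over $S$, infinitely near points included. The same holds for the spaces $V_{i0}$, $i\le-1$.
\end{proposition}
\begin{proof}
Let $\Gamma$ be a curve on a smooth model. By Lemma~\ref{lem-hilb}(1), the $\OO_\Gamma$-torsion of $\bigoplus_j\sh R_{0j}\otimes\OO_\Gamma$ is an $R$-sheaf, so it is supported on a finite set. At the other smooth points of $\Gamma$, each $\sh R_{0j}\otimes\OO_\Gamma$ is free of rank 1. So $\sh R_{0j}$ is invertible there, by Nakayama's lemma. Thus $\Gamma$ contains finitely many base points.

This applies to exceptional curves too. If the proposition fails, K\"onig's lemma therefore gives an infinite chain of base points $x^0,x^1,\dots$, each on the blowup of its predecessor. Let $(\OO^s,\mathfrak m^s)$ be their local rings and $(\OO,\mathfrak m)$ the union. For each $j$, the module $V_{0j}\OO^s$ is principal for $s\gg0$. Hence $I_j=V_{0j}\cap\mathfrak mV_{0j}$ has codimension 1 in $V_{0j}$.

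The $I_j$ form a right ideal, generated in degrees at most $n$, say. Choose $s$ so that $V_{0l}\OO^s$ is principal for all $l\le n$. Then $I_l\subseteq\mathfrak m^sV_{0l}$ for $l\le n$. It follows that $I_j\subseteq\mathfrak m^sV_{0j}$ for all $j$. By Nakayama's lemma every $V_{0j}\OO^s$ is principal, so $x^s$ is not a base point. This contradiction proves the first assertion, and the second is symmetric.
\end{proof}

\section{Approximating $R$ on a smooth surface}\label{CODIM}

A \emph{standard model} is a smooth model $X$ such that $(X,\sigma)$ has type I or II, and such that $X\dra C$ is a morphism in type II. A standard model remains standard for every Veronese subring.

\begin{proposition}\label{prop-std}
Some Veronese subring of $R$ has a standard model. We may take it of type I if $\sigma$ is geometric.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm-growth} we may assume that $K=\kk(C\times\PP^1)$ and that $\sigma$ preserves $\kk(C)$. After taking a Veronese, all periodic points of $C$ are fixed. Put $X=C\times\PP^1$. Then $X$ and $X_1$ differ over finitely many points $c\in C$. We will alter $X$ over finitely many points by gluing in other regular proper models over the rings $\OO_{C,c}$. The result is a smooth complete surface, and so is projective.

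Suppose that $c$ is fixed. Let $\sh E^+$ be the set of divisorial valuations centred over $c$ that define a curve on some $Z_{0n}$. Define $\sh E^-$ likewise from the $Z_{-n,0}$. Both sets are finite by Proposition~\ref{prop-base}. If $E$ is centred over $c$ and defines a curve on $Z_{0n}$, then $E\in\sh E^+$ and $E_{-n}\in\sh E^-$. For $n\gg0$ this forces $E$ to be periodic.

For such $n$, let $X'$ be the normalized graph of $Z_{0n}\dra C$. All components of its fibre over $c$ are periodic. By Zariski's main theorem, a normal proper model over $\OO_{C,c}$ is determined by the components of its special fibre. So over $\OO_{C,c}$ a power of $\sigma$ preserves $X'$ and its minimal resolution. Glue in this resolution and take a Veronese. Having done so for each such $c$, we have $X_1=X$ over all fixed points.

Now let $c$ have infinite order. Over $\OO_{C,c}$ the models $X_l$ equal a fixed $X_-$ for $l\ll0$ and a fixed $X_+$ for $l\gg0$. Replace $X$ over $c_l$ by $(X_+)_l$ for $l\le0$, and by $(X_-)_l$ for $l>0$. This changes finitely many fibres. Afterwards $X_{-1}$ and $X$ can differ over this orbit only at $c$. Only finitely many orbits need this treatment, and the resulting model is standard.
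\end{proof}

Let $X$ be a standard model. A curve on $X$ is \emph{permanent} if it is not a fibre of $X^\circ$. Permanent curves are curves on every $X_l$, and $\sigma$ permutes them. We regard a divisor made of permanent curves as a divisor on each $X_l$. The next lemma is the combinatorics of \cite[Section 2]{AS}, as used in \cite[Section 3]{S1}.

\begin{lemma}\label{lem-div}
For a permanent curve $E$ put $d_E(i,j)=-\min v_E(V_{ij})$. After passing to a Veronese subring, there are divisors $L$ and $\Omega\ge0$, made of permanent curves, such that
\[ \sum_Ed_E(i,j)E=L_{ij}-\Omega_i\qquad(i<j),\]
where $L_{ij}=L_i+\dots+L_{j-1}$. No curve lies on two of the divisors $\Omega_l$, $l\in\mathbb Z$.
\end{lemma}
\begin{proof}
The function $d=d_E$ is nonnegative and superadditive. By \eqref{gen}, $d(i,j)$ is the maximum of $\sum d(l_s,l_{s+1})$ over subdivisions of $[i,j]$ into steps of length at most $r$. So $d$ vanishes unless $E$ is a translate of a polar curve of $V_{0r}$, and there are finitely many orbits to consider.

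If $E$ is periodic, we may assume that it is fixed. Choose $s\le r$ maximizing $d(0,s)/s$. Then $d(0,ns)=nd(0,s)$, so $d$ is additive after taking a Veronese.

If $E$ is not periodic, the steps of length at most $r$ on which $d\ne0$ lie in a bounded interval. Then $d(i,j)$ depends only on the intersection of $[i,j]$ with that interval. After taking a large Veronese, there are thus $t$ and $\alpha,\gamma,\delta$ with $\delta\ge\alpha+\gamma$ such that $d(i,j)$ is $\alpha$ if $i=t$, is $\gamma$ if $j=t$, is $\delta$ if $i<t<j$, and is $0$ otherwise.

Put $D_{ij}=\sum d_E(i,j)E$, $\Omega=D_{-1,1}-D_{-1,0}-D_{01}$ and $L=D_{01}+\Omega$. A periodic $E$ does not occur in $\Omega$. A nonperiodic $E$ has coefficient $\delta-\alpha-\gamma$ in $\Omega_t$, $\gamma$ in $L_{t-1}$, $\delta-\gamma$ in $L_t$, and $0$ in all other translates. The formula follows.
\end{proof}

The conclusion persists for $R^{(k)}$, with the same $\Omega$ and with $L_{0k}$ in place of $L$.

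\section{Removing periodic base points}\label{PER}

Let $X$ be a standard model for which the conclusion of Lemma~\ref{lem-div} holds. A \emph{site} is a fibre of $X^\circ$, or a nonperiodic closed point of $X\sm X^\circ$. Let $\xi$ be a site or a periodic closed point. A pair $i<j$ is \emph{regular at $\xi$} if, along $\xi$, the models $X_i,\dots,X_j$ coincide and $\sh R_{ij}(X_i)=\OO(L_{ij}-\Omega_i)$. If $\xi$ is a point, this just says that it is not a base point of $V_{ij}$. The following adapts \cite[Lemma 4.1]{S1}.

\begin{lemma}\label{lem-reg}
Outside finitely many orbits of sites and periodic points, all pairs are regular. At each site, $(i,j)$ is regular whenever $i\gg0$, and whenever $j\ll0$.
\end{lemma}
\begin{proof}
Let $\Theta\subset X$ consist of the base points of $V_{01}$ and $V_{02}$, the points of $\Omega_0\cap\Omega_1$, and the fibres of $X^\circ$ along which $X\ne X_1$ or $V_{0r}$ has a pole. It meets finitely many sites and periodic points. It suffices to show that $(i,j)$ is regular at $\xi$ if $\xi$ misses $\Theta_l$ for $i\le l<j$.

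In that case $X_i,\dots,X_j$ coincide along $\xi$. If $\xi$ is a fibre, then $V_{ij}$ has no pole along it, by \eqref{gen}. So $\sh R_{ij}\subseteq\OO(L_{ij}-\Omega_i)$ along $\xi$, with equality for the subintervals of length at most 2. A point $x\in\xi$ does not lie on two consecutive $\Omega_l$ in our range. Hence we can subdivide $[i,j]$ into steps of length at most 2 whose interior endpoints $l$ satisfy $x\notin\Omega_l$. The product of the corresponding spaces lies in $V_{ij}$ and generates $\OO(L_{ij}-\Omega_i)$ at $x$.
\end{proof}

\begin{proposition}\label{prop-per}
There is a standard model on which no $V_{ij}$ has a periodic base point.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem-reg}, the $V_{0j}$ have finitely many periodic base points on $X$. By Proposition~\ref{prop-base}, they have finitely many periodic base points when infinitely near points are included. The union of the orbits of these points is finite, $\sigma$-stable, and closed under taking predecessors. Blow it up. The new model is standard, and no $V_{0j}$ has a periodic base point on it. By translation, neither does any $V_{ij}$.
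\end{proof}

Applying Lemma~\ref{lem-div} again on the new model, we reach the following situation. It is preserved by further Veroneses.

\begin{assnot}\label{ass2}
Assumption-Notation~\ref{ass1} holds, $X$ is a standard model, $L$ and $\Omega$ are as in Lemma~\ref{lem-div}, and all pairs are regular at all periodic closed points.
\end{assnot}

\section{Stability and transversality of the local data}\label{STAB}

Assume Assumption-Notation~\ref{ass2}. Along a site $\xi$, the sequence of models $X_l$ changes at most once. Write $X_-$ and $X_+$ for its values for $l\ll0$ and $l\gg0$. Choose $w\geq r$ so that $(i,j)$ is regular at $\xi$ whenever $i\ge w-r$ or $j\le r-w$. In type II, $L$ has positive degree on the fibres, because $V_{01}$ generates $K$.

\begin{lemma}\label{lem-stab}
Let $i<j$. Along $\xi$, we have
\begin{align*}
\sh R_{i,j+1}&=\sh R_{ij}\,\OO_{X_+}(L_j)&&\text{for $j\ge w$, on any model dominating $X_+$,}\\
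\sh R_{i-1,j}&=\sh R_{ij}\,\OO_{X_-}(L_{i-1}-\Omega_{i-1}+\Omega_i)&&\text{for $i\le-w$, on any model dominating $X_-$.}
\end{align*}
\end{lemma}
\begin{proof}
By symmetry it is enough to prove the first equation. It holds for $i\ge w-r$ by regularity. For smaller $i$, use this case and \eqref{gen} to get
\[ \sh R_{ij}\OO(L_j)=\sum_{s=1}^r\sh R_{i,j-s}\sh R_{j-s,j+1}\subseteq\sh R_{i,j+1}.\]
Every term in the expansion \eqref{gen} of $\sh R_{i,j+1}$ occurs in this sum, except for $\sh R_{ij}\sh R_{j,j+1}=\sh R_{ij}\OO(L_j-\Omega_j)$. That term also lies in $\sh R_{ij}\OO(L_j)$.
\end{proof}

\begin{lemma}\label{lem-cd}
Let $p\in\xi$ be a point of $X_-$. Suppose that $p$ is a base point of some $V_{ij}$ with $i\le-w$, or that $X_-\dra X_+$ is undefined at $p$. Then $\{p_l\}_{l\ge w}$ is critically dense in $X$. The symmetric statement holds for $X_+$.
\end{lemma}
\begin{proof}
In the first case, $p$ is a base point of $V_{-l,j}$ for all $l\gg0$, by Lemma~\ref{lem-stab}. So $p_l$ is a base point of $V_{0,j+l}$ on $X$, and Proposition~\ref{prop-base} applies.

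In the second case, let $E\subset X_-\vee X_+$ be the curve contracted to $p$. If neither $V_{-w,w}$ nor $V_{-w,w+1}$ had a base point at $p$, both would generate trivial line bundles near $E$. By Lemma~\ref{lem-stab} these bundles differ by $\OO_{X_+}(L_w)$, which has positive degree on $E$. So we are in the first case.
\end{proof}

Call a closed set \emph{invariant} if it is proper, $\sigma$-stable and disjoint from $X^\circ$. We use the same term on other models of type I or II.

\begin{lemma}\label{lem-orbit}
Let $N\subsetneq X$ be closed. Then $N^\infty=\bigcap_{l\ge0}(N_l\sm X_l^\circ)$ is invariant. If a point $x$ is common to all $X_l$ with $l\gg0$, and $x\in N_l$ for all $l\gg0$, then $x\in N^\infty$.
\end{lemma}
\begin{proof}
The closed set $N^\infty$ is contained in its translate by $\sigma$, and hence equals it. This proves the lemma for $x$ outside the $X_l^\circ$. For any other $x$, the closure of $\{x_{-l}\}_{l\geq a}$ lies in $N$ when $a$ is large, and it meets infinitely many fibres. Its components that dominate $C$ are permuted by $\sigma^{-1}$, so they are periodic. This contradicts Lemmas~\ref{lem-hor} and~\ref{lem-cd}.
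\end{proof}

The next argument is a version of \cite[Proposition 6.2]{S1}.

\begin{lemma}\label{lem-omega}
For each valuation of $K/\kk$, its centre on $X_l$ lies on $\Omega_l$ for only finitely many $l$.
\end{lemma}
\begin{proof}
By symmetry we need only consider $l\gg0$, where the centre is a fixed point $x$. By Lemma~\ref{lem-div} we may assume that $x$ is closed. Choose $i$ so that all pairs $(a,b)$ with $a\ge i$ are regular at $x$. The right $R$-module $\bigoplus_{j\ge i}\sh R_{ij}\otimes\kk(x)$ is cyclic, so its socle is finite-dimensional. If $j>i$ and $x\in\Omega_j$, then $\sh R_{ij}\sh R_{jl}\subseteq\mathfrak m_x\sh R_{il}$ for all $l>j$. So the component of degree $j$ lies in the socle.
\end{proof}

The following result has no counterpart in type I. It says that no information is lost in passing to the graph.

\begin{proposition}\label{prop-push}
Let $\xi$ be a site and put $G=X_-\vee X_+$. After increasing $w$, the direct image of $\sh R_{ij}(G)$ on $X_\pm$ equals $\sh R_{ij}(X_\pm)$ along $\xi$, for all $i\le-w$ and $j\ge w$.
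\end{proposition}
\begin{proof}
We may assume that $\xi$ is the fibre over a point $c\in C$, and we view $X_\pm$ and $G$ as schemes over $\OO_c=\OO_{C,c}$. By symmetry we treat $X_-$. By Lemma~\ref{lem-stab} and the projection formula, it suffices to fix $i=-w$ and prove the equality for $j\gg0$.

Let $U\subset X$ be the preimage of a nonempty affine open set $\Spec A\subset C$. By Lemma~\ref{lem-hilb}(2), $\bigoplus_jH^0(U,\sh R_{0j})$ is finitely generated over $A\otimes R$. Applying \eqref{ore} to the generators, we find $0\ne g\in V_{h0}$ with $gH^0(U,\sh R_{0j})\subseteq AV_{hj}$ for all $j$. Translating by $a\gg0$ and localizing at $c$ gives
\begin{equation}\label{cond}
\sigma^a(g)\,H^0\bigl(X_+,\OO(L_{aj}-\Omega_a)\bigr)\subseteq\OO_cV_{a+h,j}\qquad(j>a).
\end{equation}

Put $\Delta=\operatorname{div}(g)+L_{h0}+\Omega_0$, a divisor on $X$. For large $a<b$, Lemma~\ref{lem-stab} shows that the subspace $V_{i,a+h}\,\sigma^a(g)\,V_{ab}$ of $V_{ib}$ generates $\sh R_{ib}(G)\,\OO_{X_+}(-\Delta_a)$. By Lemma~\ref{lem-orbit}, we can choose finitely many large $a$ such that the $\Delta_a$ have no common point on $\xi$. Let $b$ exceed all of them, and let $W$ be the sum of the corresponding subspaces. Then $W$ generates $\sh R_{ib}(G)$, and \eqref{cond} gives
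\[ W\cdot H^0\bigl(X_+,\OO(L_{bj})\bigr)\subseteq\OO_cV_{ij}\qquad(j>b).\]
Now $G$ is closed in $X_-\times_{\OO_c}X_+\cong\PP^1_{X_-}$, and the degree of $L_{bj}$ on $X_+\cong\PP^1_{\OO_c}$ tends to infinity. Twist the surjection $W\otimes\OO_{\PP^1_{X_-}}\to\sh R_{ib}(G)$ by $\OO(L_{bj})$. For $j\gg0$ it stays surjective on direct images to $X_-$, by Serre vanishing. Thus the direct image of $\sh R_{ij}(G)$ is generated by elements of $\OO_cV_{ij}$.
\end{proof}

Choose representatives of the finitely many orbits of sites in Lemma~\ref{lem-reg}, and a common $w$ for them. If $j-i\ge2w$, then $i\le-w$ or $j\ge w$. By Lemma~\ref{lem-cd}, one more Veronese therefore gives the following.

\begin{assnot}\label{ass3}
Assumption-Notation~\ref{ass2} holds, and every base point of any $V_{ij}$ on $X\sm X^\circ$ has a dense orbit. In particular, all pairs are regular along every invariant set.
\end{assnot}

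\section{Constructing the surface data}\label{FINDY}

Assume Assumption-Notation~\ref{ass3}. The surface $X$ may be too large, since $R$ need not separate its points. As in \cite[Section 8]{S1}, we correct this by gluing. Using all the $Z_{ij}$ at once lets us contract curves and introduce non-normal points in a single step.

\begin{proposition}\label{prop-Y}
There are a model $Y$, a birational morphism $\theta:X\to Y$ and an invariant set $\Sigma\subset X$ such that:

$(1)$ $\theta$ maps $X\sm\Sigma$ isomorphically onto $Y\sm\theta(\Sigma)$, and $Y_1=Y$ along $\theta(\Sigma)$;

$(2)$ every $\sh R_{ij}(Y)$ is invertible along $\theta(\Sigma)$;

$(3)$ if $y$ is a closed point outside $Y^\circ:=\theta(X^\circ)$, then $Y\dra Z_{ab}$ is a local isomorphism at $y$ for all $a\gg0$ and all $b\gg a$.
\end{proposition}
\begin{proof}
Let $N\subsetneq X$ be the closed set where $X\dra Z_{01}$ is not a local isomorphism, and put $\Sigma=N^\infty$. By Lemma~\ref{lem-orbit}, a valuation centred on $N_l$ for all $l\ge0$ is centred on $\Sigma$. The space of valuations of $K/\kk$ is compact in the constructible topology. So there is $n\geq1$ such that the conditions for $0\le l<n$ already suffice.

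Let $I\supseteq[0,n]$ be a finite interval, and let $Z$ be the join of all $Z_{ij}$ with $i<j$ in $I$. Put $X'=X_0\vee\dots\vee X_{n-1}\vee Z$, with projection $\psi:X'\to Z$. There are no base points on $\Sigma$, so $X',X_0,\dots,X_{n-1}$ coincide on an open neighbourhood $U$ of $\Sigma$.

Let $x'\in X'\sm\Sigma$. For some $0\leq l<n$, its image $x\in X_l$ is outside $N_l$. Since $Z$ dominates $Z_{l,l+1}$, the local ring of $Z$ at $\psi(x')$ dominates that of $x$. Hence $\psi(x')\notin\psi(\Sigma)$, and $\psi$ is a local isomorphism at $x'$ if $x'\in U$. So $Z'=Z\sm\psi(X'\sm U)$ is a neighbourhood of $\psi(\Sigma)$, and $Z'\sm\psi(\Sigma)$ is identified with an open subset of $X\sm\Sigma$. Glue $Z'$ to $X\sm\Sigma$ along this set, obtaining an integral scheme $Y^I$. It receives a proper surjection from $X$, so it is separated and complete.

For $I\subset I'$ we have morphisms $X\to Y^{I'}\to Y^I$. As $I$ grows, the finite set of curves contracted by $X\to Y^I$ decreases, and so stabilizes. From then on the maps $Y^{I'}\to Y^I$ are finite. They correspond to subalgebras of the direct image of $\OO_X$, which is coherent, so the $Y^{I'}$ stabilize too. Fix $I$ with $Y:=Y^I$ stable.

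For $x\in\Sigma$, the ring $\OO_{Y,\theta(x)}$ is the smallest local ring dominated by $\OO_{X,x}$ that dominates a local ring of every $Z_{ij}$. This description is $\sigma$-equivariant, so (1) and (2) hold. It also shows that the $Z_{ij}$ with $i,j$ in any one translate of $I$ suffice.

For (3), take $x\in\theta^{-1}(y)$. For $a\gg0$, all pairs $(i,j)$ with $i\ge a$ are regular at $x$ and satisfy $x\notin\Omega_i$. If $a\le i<j\le b$, then $V_{ai}V_{ij}V_{jb}$ generates $\sh R_{ab}$ at $x$. So the local ring of $Z_{ab}$ below $x$ contains that of $Z_{ij}$. If $x\in\Sigma$, take $b$ so that $[a,b]$ contains a translate of $I$. If $x\notin\Sigma$, take $b>l\ge a$ with $x\notin N_l$. This proves (3).

It remains to show that $Y$ is projective. Let $\sh M_{ij}$ be the invertible sheaf agreeing with $\sh R_{ij}(Y)$ away from finitely many smooth points. It has nonnegative degree on every curve, and positive degree on those not contracted in $Z_{ij}$. So $\sh M_{01}$ is positive on all but finitely many curves, and in particular on all fibres of $Y^\circ$. Some $\sh M_{ij}$ is positive on each remaining curve: use (3) if the curve is periodic, and note that otherwise it is not contained in some $N_l$. A finite product of the $\sh M_{ij}$ is therefore effective and positive on all curves. It is ample by the Nakai-Moishezon criterion for complete varieties \cite{Kl}.
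\end{proof}

\begin{theorem}\label{thm-data}
For every sufficiently large even $k$ there is transverse surface data $\DD^k$, of the same type as $X$, with surface $Y_{k/2}$ and field automorphism $\sigma^k$, that has the following property. For $i\le m<j$, the direct image of $\sh T_{ij}$ on $Y_{mk+k/2}$ is $\sh R_{ik,jk}(Y_{mk+k/2})$.
\end{theorem}
\begin{proof}
We first define $\Omega$ and $\sh L$. By Lemmas~\ref{lem-div} and~\ref{lem-omega}, for $k\gg0$ each point of $\Sigma$ lies on $\Omega_j$ for at most one $j\in k\mathbb Z$. For $i<j<l$ in $k\mathbb Z$, consider the invertible ideal $\sh J_{ijl}=\sh R_{ij}\sh R_{jl}\sh R_{il}^{-1}$ on $Y$ along $\theta(\Sigma)$. It pulls back to $\OO(-\Omega_j)$, so at a given point it is nontrivial for at most one middle index. The identity $\sh J_{ijl}\sh J_{ilm}=\sh J_{jlm}\sh J_{ijm}$ now shows that $\sh J_{ijl}$ depends only on $j$.

Thus $\Omega$ descends to an effective Cartier divisor on $Y_{k/2}$. Let $\sh L$ be $\sh R_{0k}(\Omega)$ along $\theta(\Sigma)$ and $\OO(L_{0k})$ elsewhere. Along $\theta(\Sigma)$, and wherever all pairs are regular, $V_{ik,jk}$ then generates the sheaf $\sh T_{ij}$ formed with $\sh A,\sh D,\sh C$ trivial.

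The sites at which some pair is irregular form finitely many orbits. They miss $\Sigma$, and in type II they are fibres. Choose representatives $\xi$ so that any change of model along $\xi$ occurs between $X_{-1}$ and $X_0$. Let $w$ be large enough for all of them in Section~\ref{STAB}, and take $k\ge2w$. Let $\Xi$ be the union of the $\xi_l$ with $-k/2<l\le k/2$. Along $\Xi$ we have $Y_{-k/2}=X_-$ and $Y_{k/2}=X_+$. Define $\sh A,\sh C,\sh D$ to be trivial away from $\Xi$, and along $\Xi$ by
\begin{align*}
\sh R_{0k}(X_+)&=\sh A\cdot\OO_{X_+}(L_{0k}-\Omega_0),\\
\sh R_{-k,0}(X_-)&=\sh C\cdot\OO_{X_-}(L_{-k,0}-\Omega_{-k}),\\
\sh R_{-k,k}(X_-\vee X_+)&=\sh D\cdot\OO_{X_-}(L_{-k,0}-\Omega_{-k})\,\OO_{X_+}(L_{0k}).
\end{align*}
In type I these are ideals, and we discard the points of $\Xi$ where all three are trivial. The inclusion $V_{-k,0}V_{0k}\subseteq V_{-k,k}$ gives $\sh I_\Omega\sh A\sh C\subseteq\sh D$.

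Along $\Xi$, the space $V_{ik,jk}$ generates $\sh T_{ij}$. This holds by regularity if $j<0$ or $i>0$, and by Lemma~\ref{lem-stab} in the cases $i=0$, $j=0$ and $i<0<j$. By translation it holds everywhere. The statement about direct images is now Proposition~\ref{prop-push}.

Conditions (T1) and (T2) follow from Lemmas~\ref{lem-cd} and~\ref{lem-omega}, and (T4) is clear. Let $\Gamma\subset Y$ be a periodic curve. Then $V_{0k}$ generates $\sh L(-\Omega)$ along $\Gamma$, and $\Gamma\not\subseteq\Omega$. So all translates of $\sh L$ have nonnegative degree on $\Gamma$. By Proposition~\ref{prop-Y}(3), some translate by a power of $\sigma^k$ has positive degree. These degrees form a periodic sequence, so their partial sums tend to infinity. This proves (T3) in type II.

In type I, $\sh L(-\Omega)=\sh M_{0k}$. So $\sh L$ has degree at least 1 on all curves outside a finite set, and the orbit of a nonperiodic curve visits that set a bounded number of times. Together with the previous paragraph, this shows that the product of the first $n$ translates of $\sh L$ by $\sigma^k$ is positive on all curves for $n\gg0$. It is effective, hence ample. Finally, $\rho(\sigma)=1$, so by Kronecker's theorem the eigenvalues of $\sigma$ on the numerical classes of $X$ are roots of unity. The same holds for $Y$, by pullback. Keeler's criterion gives (T3).
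\end{proof}

\section{The noetherian property of $T(\DD)$}\label{RINGS}

In this section $\DD$ is arbitrary transverse surface data and $T=T(\DD)$. In type II the sheaves involved need not form an ample sequence, as observed in \cite{RSi}. Like Rogalski and Sierra, we treat cohomology groups as modules. We also allow the model $Y_m$ to vary with the module under study.

We have $\rho(\sigma)=1$: in type I because $T$ lies in the noetherian ring $B(Y,\sh L,\sigma)$ \cite{AV,Ke}, and in type II because $\sigma$ preserves a fibration. By (T4) and Theorem~\ref{thm-growth}, $T$ has finite GK-dimension. So it is an Ore domain with graded quotient ring $K[z,z^{-1};\sigma]$, and \eqref{ore} holds for $T$. By (T1) and Lemma~\ref{lem-hor}, periodic curves miss all the $\Xi_l$. From now on we use (T3) only through the fact that $\deg\sh L_{0n}\to\infty$ on periodic curves.

These hypotheses are symmetric. Indeed, let $\Omega'$ be an effective Cartier divisor on $Y_{-1}$ that agrees with $\Omega$ away from $\Xi$. Put $\sh L'=\sh L\,\sh I_\Omega\sh I_{\Omega'_1}^{-1}$ and $\sh D'=\sh D\,\sh I_{\Omega'}\sh I_\Omega^{-1}$. Then $\sh T_{ij}=\sh A_i\sh D'_{i+1}\cdots\sh D'_{j-1}\sh C_j\sh I_{\Omega'_j}\sh L'_{ij}$.

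For $i\le m<j$, let $\sh T^m_{ij}$ be the direct image of $\sh T_{ij}$ on $Y_m$. Call a closed set $S\subsetneq Y_m$ \emph{quiet} if, for all $l>m$, it misses $P_l$ and contains no curve of $\Xi_l$. Along a quiet set, $Y_m$ dominates every $Y_l$ with $l\ge m$, and the sheaves
\[ \sh N_l=\sh D_l\,\sh C_l^{-1}\sh C_{l+1}\sh L_l\qquad(l>m)\]
are invertible. Put $\sh N_{ab}=\sh N_a\cdots\sh N_{b-1}$. Along $S$ we have
\begin{equation}\label{twist}
\sh T^m_{ij}=\sh T^m_{i,m+1}\,\sh N_{m+1,j},\qquad\text{and}\qquad\sh T_{ab}\subseteq\sh N_{ab}\quad(m<a<b).
\end{equation}
At any given point of $S$ we have $\sh T_{ab}=\sh N_{ab}=\sh L_{ab}$ for $a\gg0$, by (T2). For a coherent sheaf $\sh F$ on $Y_m$ with quiet support, \eqref{twist} makes
\[ \Phi(\sh F)=\bigoplus_{j>m}H^0(\sh F\otimes\sh N_{m+1,j})\]
a right $T$-module.

\begin{lemma}\label{lem-quiet}
$(1)$ If $\sh F$ has quiet support, then for $j\gg0$ the sheaf $\sh F\otimes\sh N_{m+1,j}$ is globally generated and has no higher cohomology. Thus $\Phi$ is exact in large degree.

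$(2)$ Let $0\ne g\in T_{ab}$. For each $m\gg0$ there is a quiet $S\subset Y_m$ such that $\sh T_{aj}=g\sh T_{bj}$ over $Y_m\sm S$, for all $j>m$.
\end{lemma}
\begin{proof}
(1) The support has dimension at most 1, so it suffices to show that $\deg\sh N_{m+1,j}\to\infty$ on each curve $\Gamma$ in it. If $\Gamma$ is periodic, then $\sh N_l=\sh L_l$ along $\Gamma$, and (T3) applies. Otherwise, (T4) shows that for $l\gg0$ the space $T_{l,l+1}$ generates $\sh N_l$ at the generic point of $\Gamma$ and does not contract $\Gamma$. So $\deg\sh N_l|_\Gamma\ge1$.

(2) Choose a closed set $S'\subsetneq Y_b$ containing $\Xi_a,\dots,\Xi_b$, outside which $g\sh I_{\Omega_b}=\sh I_{\Omega_a}\sh L_{ab}$. The required equality holds over the complement of $S'$. By (T1), the closed subset $S'\cup\Xi_{b+1}\cup\dots\cup\Xi_m$ of $Y_m$ is quiet for $m\gg0$.
\end{proof}

\begin{proposition}\label{prop-van}
There is $w$ such that $H^1(Y_m,\sh T^m_{ij})=0$ whenever $i+w\le m\le j-w$.
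\end{proposition}
\begin{proof}
We first show that this group is independent of $m$ when $m-i$ and $j-m$ are large. There is nothing to prove in type I. In type II, $Y_{m-1}$ and $Y_m$ differ only along $\Xi_m$, where
\[\sh T_{ij}=\sh D_m\cdot(\sh I_{\Omega_i}\sh L_{im})\cdot\sh L_{mj}.\]
The last two factors are line bundles from $Y_{m-1}$ and from $Y_m$. Locally over $C$ they are determined by their fibre degrees, which tend to infinity with $m-i$ and $j-m$, by (T4). Relative Serre vanishing shows that the higher direct images under both projections of $Y_{m-1}\vee Y_m$ vanish. The Leray spectral sequence then identifies the groups for $m-1$ and $m$. Call the common value $H_{ij}$. The identifications commute with multiplication by elements of $T$ on either side.

Let $0\ne g\in T_{h0}$. For $m\gg0$, Lemma~\ref{lem-quiet}(2) and \eqref{twist} show that the cokernel of $g:\sh T^m_{0j}\to\sh T^m_{hj}$ is $\sh F\otimes\sh N_{m+1,j}$, for a fixed $\sh F$ with quiet support. Hence
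\begin{equation}\label{onto}
H_{hj}=gH_{0j}\qquad\text{for } j\gg0.
\end{equation}
By the symmetric statement and translation, there is $n$ such that $H_{0,j+1}=H_{0j}T_{j,j+1}$ for all $j\ge n$.

Compute $H_{0n}$ on some $Y_m$, and choose an effective very ample divisor $D$ on $Y_m$ with $H^1(\sh T^m_{0n}(D))=0$. By \eqref{ore} there is $0\ne g\in T_{h0}$ with $gH^0(\OO(D))\subseteq T_{h0}$. Then $g:\sh T^m_{0n}\to\sh T^m_{hn}$ factors through $\sh T^m_{0n}(D)$. So $g$ kills $H_{0n}$, and therefore kills $H_{0j}$ for all $j\ge n$. By \eqref{onto}, $H_{hj}=0$ for $j\gg0$. Now translate.
\end{proof}

\begin{proposition}\label{prop-ideal}
Let $J\neq0$ be the right ideal of $T$ generated by finitely many nonzero elements $f_s\in T_{0b_s}$, with $b_s>0$. For $m\gg0$, the sheaf
\[\sh F=\sh T^m_{0,m+1}\Big/\sum_sf_s\sh T^m_{b_s,m+1}\]
has quiet support, and the natural map gives $T/J\approx\Phi(\sh F)$. The curves in the support of $\sh F$, and the lengths of $\sh F$ along them, do not depend on $m\gg0$.
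\end{proposition}
\begin{proof}
For one generator, the first assertion follows from Lemma~\ref{lem-quiet}(2), \eqref{twist} and Proposition~\ref{prop-van}. In general, choose a nonzero homogeneous $g\in\bigcap f_sT_{\ge1}$. The case of one generator identifies $T/gT$ with some $\Phi(\sh G)$ in large degree. It also identifies each $f_sT/gT$ with $\Phi$ of the image of $f_s\sh T^m_{b_s,m+1}$ in $\sh G$. Now use the exactness of $\Phi$.

Let $m'>m$. A curve in a quiet subset of $Y_m$ is also a curve on $Y_{m'}$, with the same local ring. A curve on $Y_{m'}$ that is not on $Y_m$ lies over a point of some $P_l$ with $l>m$, where the quotient vanishes by Lemma~\ref{lem-quiet}(2). This proves the last assertion.
\end{proof}

\begin{theorem}\label{thm-noeth}
The ring $T$ is noetherian.
\end{theorem}
\begin{proof}
First let $y\in Y_m$ be a quiet closed point. We claim that $\Phi(\kk(y))$ is noetherian. Take $a$ large enough that $\sh T_{aj}=\sh N_{aj}=\sh L_{aj}$ at $y$, and choose $0\ne g\in T_{a,a+1}$ that vanishes at $y$ as a section of $\sh N_a$. By Proposition~\ref{prop-ideal}, for $m'\gg0$ and $j\gg m'$ the space $T_{aj}$ generates $\sh T^{m'}_{aj}/g\sh T^{m'}_{a+1,j}$. The support of this sheaf contains the image of $y$, so $T_{aj}$ generates $\sh N_{aj}$ at $y$. Thus every nonzero homogeneous element of $\Phi(\kk(y))$ of large degree generates a submodule of finite codimension. This proves the claim. By exactness, $\Phi(\sh F)$ is noetherian whenever $\sh F$ has finite length and quiet support.

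Now let $0\neq J\subseteq T_{\ge1}$ be a graded right ideal. Choose finitely many homogeneous elements of $J$ so that the sheaf $\sh F$ of Proposition~\ref{prop-ideal} has the least possible total length along curves. Let $J'$ be the right ideal that they generate. Take $j$ large enough that $(T/J')_j=\Phi(\sh F)_j$, and that $\sh T_{jl}=\sh N_{jl}$ at the generic point of each curve in the support, for all $l>j$. An element of $J_j$ then maps to zero at these generic points, since otherwise adjoining it would lower the total length.

So in large degree $J/J'$ lies in $\Phi(\sh F')$, where $\sh F'\subseteq\sh F$ is the largest subsheaf of finite length. Hence $J$ is finitely generated. Thus $T$ is right noetherian, and by symmetry it is left noetherian.
\end{proof}

\section{Surjectivity along invariant subsets}\label{SURJ}

We return to $R$. Replacing it by $R^{(k)}$ as in Theorem~\ref{thm-data}, and renumbering, we may assume the following.

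\begin{assnot}\label{ass4}
$\DD$ is transverse surface data on $Y$, $R\subseteq T=T(\DD)$, and $\sh T^m_{ij}=\sh R_{ij}(Y_m)$ for $i\le m<j$. Moreover, $Y$ is obtained from a standard model by a morphism $\theta$ with the properties in Proposition~\ref{prop-Y}.
\end{assnot}

An invariant set $S\subset Y$ misses all the $\Xi_l$, so it is quiet in every $Y_m$. Along $S$ we have $\sh N_l=\sh L_l$, and $V_{ab}$ generates $\sh I_{\Omega_a}\sh L_{ab}$. The d\'evissage below descends from \cite[Lemma 4.6]{AS} and \cite[Section 9]{S1}.

\begin{proposition}\label{prop-surj}
Let $\sh F$ be a coherent sheaf supported on an invariant set $S$, and let $M\subseteq\Phi(\sh F)$ be a graded $R$-submodule. Then $M\approx\Phi(\sh G)$ for some subsheaf $\sh G\subseteq\sh F$.
\end{proposition}
\begin{proof}
By (T2), finitely many $\Omega_a$ with $a>m$ have no common point on $S$. So $\bigoplus_j\sh F\otimes\sh L_{m+1,j}$ is an $R$-sheaf, and $\Phi(\sh F)$ is a noetherian $R$-module by Lemma~\ref{lem-hilb}. Let $M_j$ generate the subsheaf $\sh G^j\otimes\sh L_{m+1,j}$. As $M$ is finitely generated, $\sh G^j=\sum_{a<j}\sh I_{\Omega_a}\sh G^a$ for $j\gg0$. Hence $\sh G^{j+1}=\sh G^j$ for $j\gg0$. We say that $M$ \emph{generates} the stable value $\sh G$.

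Call $\sh F$ \emph{good} if the proposition holds for it. Subquotients of good sheaves are good. It suffices to treat sheaves of finite length, torsion-free sheaves of rank 1 on a curve, and extensions.

\emph{Finite length.} Let $\sh F$ be a sheaf on a finite subscheme $t$, and let $a\gg0$. By Proposition~\ref{prop-Y}(3) there are $a=a_0<a_1<\cdots$ such that each $V_{a_sa_{s+1}}$ generates $\sh L_{a_sa_{s+1}}$ along $t$ and embeds $t$. Dividing by sections that vanish nowhere on $t$, we obtain subspaces $U^s\subseteq\OO_t$, each containing $1$ and generating $\OO_t$ as an algebra. The products $U^0U^1\cdots U^s$ increase strictly until they fill $\OO_t$. So $V_{aj}$ surjects onto $H^0(\sh L_{aj}|_t)$ for $j\gg0$, and then $M_j\supseteq M_aV_{aj}=\Phi(\sh G)_j$.

\emph{Rank 1 on a curve $\Gamma$.} Let $\Gamma$ have period $q$, and let $W_{ij}\ne0$ be the image of $V_{ij}$ in $H^0(\sh L_{ij}|_\Gamma)$. The ring $\bigoplus_nW_{0,nq}$ is a noetherian domain. By Proposition~\ref{prop-Y}(3) its function field is $\kk(\Gamma)$. The $R$-module $\bigoplus_{j\geq0}H^0(\sh L_{0j}|_\Gamma)$ is finitely generated, and each generator is a $\kk(\Gamma)$-multiple of an element of some $W_{0j}$. The left Ore condition therefore gives $0\ne g\in W_{h0}$ with
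\[ gH^0(\sh L_{0j}|_\Gamma)\subseteq W_{hj}\qquad(j\ge0).\]
Translate by multiples of $q$ and multiply on the left by nonzero elements of the $W_{ij}$. For each $a$, this gives a nonzero ideal $\sh K\subseteq\OO_\Gamma$ with $H^0(\sh K\sh L_{aj})\subseteq W_{aj}$ for $j\gg0$. So if $M\ne0$, then in large degree $M$ contains $\Phi(\sh F')$ for some nonzero $\sh F'\subseteq\sh F$. Apply the previous case to $\sh F/\sh F'$.

\emph{Extensions.} Let $\sh F'$ and $\sh F/\sh F'$ be good. Factoring out the subsheaf that corresponds to $M\cap\Phi(\sh F')$, we may assume that $M\cap\Phi(\sh F')\approx0$. Shrinking $\sh F$, we may also assume that $M$ generates $\sh F$. Then $M\to\Phi(\sh F/\sh F')$ is bijective in large degree, and we must show that $\sh F'=0$.

If not, Krull's intersection theorem gives $\sh K\subset\sh F$ of finite colength with $\sh F'\not\subseteq\sh K$. Since $\sh F/\sh F'$ is good, $M\cap\Phi(\sh K)\approx M\cap\Phi(\sh K')$ for some $\sh K'\supseteq\sh F'$. The module $\Phi(\sh F/\sh K')\approx M/(M\cap\Phi(\sh K))$ has bounded Hilbert function, so $\sh K'$ has finite colength. By the first case, $M$ surjects in large degree onto each of
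\[\Phi(\sh F/\sh K),\qquad\Phi(\sh F/\sh K'),\qquad\Phi(\sh F/(\sh K\cap\sh K')),\]
with the same kernel. So the three sheaves have equal length. Thus $\sh K=\sh K'\supseteq\sh F'$, a contradiction.
\end{proof}

\section{The proof of the classification}\label{FINAL}

\begin{theorem}\label{thm-equal}
Under Assumption-Notation~\ref{ass4}, we have $R\approx T$.
\end{theorem}
\begin{proof}
Since $T=\bigoplus_jH^0(Y,\sh R_{0j})$, Lemma~\ref{lem-hilb} shows that $T$ is a finitely generated right $R$-module. By \eqref{ore}, $J=\{f\in R_{\geq1}:fT\subseteq R\}$ is nonzero. It is a left ideal of $R$ and a right ideal of $T$. By Theorem~\ref{thm-noeth} and Proposition~\ref{prop-ideal}, $T/J\approx\Phi(\sh F)$ for a quotient $\sh F$ of $\sh T^m_{0,m+1}$ with quiet support.

Fix a nonzero $f\in V_{0b}$ belonging to $J$. It generates $\sh L_{0b}$ outside a closed set $N\subsetneq Y$. Let $y$ be a closed point in the support of $\sh F$, and let $a\gg0$. If the image of $y$ in $Y_a$ were outside $N_a$, then the subspace
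\[V_{0a}\,\sigma^a(f)\,V_{a+b,j}\]
of $J_j$ would generate $\sh T^m_{0j}$ at $y$, by \eqref{twist}. This is impossible, so the image of $y$ lies in $N_a$ for all $a\gg0$. By Lemma~\ref{lem-orbit}, applied to $\theta^{-1}(N)$, the sheaf $\sh F$ is supported on an invariant set.

The $R$-submodule $R/J$ of $T/J$ generates $\sh F$, because $V_{0j}$ generates $\sh T^m_{0j}$. Proposition~\ref{prop-surj} gives $R/J\approx T/J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ithm-main}]
(1) Pass to a Veronese subring satisfying Assumption-Notation~\ref{ass3}, and fix a large even $k$. By Theorem~\ref{thm-equal}, $R^{(k)}\approx T(\DD^k)$. Let $k'=2m+1$ be odd. Then $kk'/2=mk+k/2$, so for $n\geq1$ Theorem~\ref{thm-data} gives
\[ T(\DD^{kk'})_n=H^0\bigl(Y_{kk'/2},\sh R_{0,nkk'}\bigr)=T(\DD^k)_{nk'}.\]
Thus $R^{(kk')}=T(\DD^{kk'})$ for large odd $k'$.

If $\GK R\in\{3,5\}$, then $\sigma$ is geometric, and we chose $X$ of type I. If $\GK R=4$, then every Veronese subring has GK-dimension 4. By Theorem~\ref{thm-growth} no positive power of $\sigma$ is geometric, so the type is II.

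(2) Section~\ref{RINGS} shows that $T(\DD)$ is noetherian, with graded quotient ring $K[z,z^{-1};\sigma]$. In type I, $\sigma$ is geometric. In type II, the map $Y\dra Y_n$ contracts at least $n$ curves. This number would be bounded if $\sigma$ were conjugate to an automorphism. Theorem~\ref{thm-growth} now gives the GK-dimension.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{icor-4}]
For a pair of type II, the critical density in (2) is exactly condition (T1) with $\sh A,\sh D,\sh C$ trivial. So (1) implies (2), by Theorem~\ref{ithm-main}(1). For the converse, take $\sh A,\sh D,\sh C$ trivial, $\Omega=0$ and $\sh L$ very ample, and apply Theorem~\ref{ithm-main}(2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{icor-p}]
Over $\overline{\mathbb F}_p$ every automorphism of a smooth projective curve has finite order, so type II does not occur. In type I every closed point is periodic. Hence $\Xi=\emptyset$, and $\Omega=0$ by (T2). Thus $T(\DD)=B(Y,\sh L,\sigma)$.
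\end{proof}

We close with a remark on higher dimensions, which we have not treated. Lemma~\ref{lem-hilb} holds in any transcendence degree. The later arguments use that proper closed subsets have dimension at most 1, and they rely on the dichotomy of Theorem~\ref{thm-growth}. For geometric $\sigma$, a natural first question is whether periodic base loci can always be removed by an equivariant blowup, as in Proposition~\ref{prop-per}.

\end{document}
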